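\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\B}{{\mathbb B}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Exact rate of uniform convergence of semigroups]{On the exact rate of uniform convergence of continuous semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
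Let $\{\Phi_t\}_{t\ge0}$ be a continuous semigroup of holomorphic self-maps of the unit disc $\D$, with infinitesimal generator $G(z)=(\tau-z)(1-\overline\tau z)p(z)$. Contreras, G\'omez-Cabello and Rodr\'iguez-Piazza showed that $\Phi_t$ tends to the identity uniformly at the rate $O(\sqrt t)$. We prove the inequality
$$
\sup_{z\in\D}|\Phi_t(z)-z|\le 2(1+|\tau|)\sqrt{|p(0)|\,t},\qquad t\ge0,
$$
whose constant is optimal for every $\tau\in\overline\D$.

We also determine the rate of each individual semigroup. The quotient of the left-hand side by $\sqrt t$ has a limit as $t\to0^+$, equal to $\sqrt{2K}$, where $K$ is the largest mass of a boundary pole of $G$. Moreover, for small $t$ the left-hand side is comparable, with absolute constants, to the solution $\delta$ of $\delta=t\max_{|z|\le1-\delta}|G(z)|$. Analogous results hold in the right half-plane, and they give the best asymptotic constant in the Gordon--Hedenmalm class.

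Finally, we show that uniform convergence fails in the unit ball of $\C^n$ for every $n\geq2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Berkson and Porta \cite{BP}, continuous semigroups of holomorphic self-maps of the unit disc $\D$ and of the right half-plane $\C_+$ have been studied as flows of holomorphic vector fields, their infinitesimal generators. The monograph \cite{book} gives a full account of the theory. By definition, a continuous semigroup $\{\Phi_t\}$ in a domain $\Omega$ tends to the identity locally uniformly as $t\to0^+$. This paper is about the global quantity
$$
\Delta(t):=\sup_{z\in\Omega}|\Phi_t(z)-z|.
$$

For $\Omega=\D$, Contreras and D\'iaz-Madrigal \cite{CD} proved that $\Delta(t)\to0$ for semigroups in the disc algebra. Gumenyuk \cite[Proposition 3.2]{Gum} proved it for all semigroups; see also Anderson, Jovovic and Smith \cite{AJS}. The closest earlier work is that of Contreras, G\'omez-Cabello and Rodr\'iguez-Piazza \cite[Theorem 1.1]{CGR}. They showed that $\Delta(t)\le C\sqrt t$, with an unspecified constant depending on the semigroup, and gave an example for which the order $\sqrt t$ is attained. More recently, Betsakos and Zarvalis \cite{BZ} proved that each forward orbit is a Lipschitz function of $t$, with a constant that depends on its starting point.

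Our first result is the optimal form of the theorem of \cite{CGR}. Throughout, we exclude the trivial semigroup and write the generator in its Berkson--Porta form
\begin{equation}\label{eq:BP}
G(z)=(\tau-z)(1-\overline\tau z)p(z),\qquad \tau\in\overline\D,\quad \Re p\ge0 .
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $\{\Phi_t\}$ be a continuous semigroup in $\D$ with infinitesimal generator \eqref{eq:BP}. Then
\begin{equation}\label{eq:sharp}
|\Phi_t(z)-z|\le 2(1+|\tau|)\sqrt{|p(0)|\,t}
\end{equation}
for all $z\in\D$ and all $t\ge0$. For every $\tau\in\overline\D$, the constant $2(1+|\tau|)$ is the best possible.
\end{theorem}

Thus $\Delta(t)\le2\sqrt{|G'(0)|t}$ when the semigroup fixes the origin, and $\Delta(t)\le4\sqrt{|G(0)|t}$ when it is non-elliptic.

Many semigroups converge faster than $\sqrt t$, and our second result finds the rate of each of them. When $\Omega$ is $\D$ or $\C_+$ and $G$ is the generator, we put
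$$
M(x):=\sup\{|G(z)|:\ z\in\Omega,\ \operatorname{dist}(z,\partial\Omega)\ge x\},
$$
and we denote by $\delta(t)$ the unique positive solution of
$$
\delta=tM(\delta).
$$
In the disc, $\delta(t)$ exists whenever $t|G(0)|<1$, and it tends to $0$ with $t$. For $\sigma\in\partial\D$, the angular limit
$$
\kappa(\sigma):=\angle\lim_{z\to\sigma}|(\sigma-z)G(z)|
$$
exists and is finite. Following Bracci, Contreras and D\'iaz-Madrigal \cite{poles}, $\sigma$ is called a \emph{regular pole} of $G$, of \emph{mass} $\kappa(\sigma)$, if $\kappa(\sigma)>0$.

\begin{theorem}\label{thm:disc}
Let $\{\Phi_t\}$ be a continuous semigroup in $\D$. Then:
\begin{itemize}
\item[(i)] $\displaystyle\lim_{t\to0^+}\frac{\Delta(t)^2}{2t}=\lim_{x\to0^+}xM(x)=\max_{\sigma\in\partial\D}\kappa(\sigma)$.
\item[(ii)] $10^{-5}\,\delta(t)\le\Delta(t)\le200\,\delta(t)$ whenever $\delta(t)\le1/1200$.
\end{itemize}
\end{theorem}

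In particular, $\Delta(t)=o(\sqrt t)$ if and only if $G$ has no regular pole. Also, since $\delta(t)^{1+\alpha}/t=\delta(t)^\alpha M(\delta(t))$, for every $0\le\alpha\le1$ we obtain
\begin{equation}\label{eq:holder}
\Delta(t)=O\big(t^{\frac1{1+\alpha}}\big)\ \text{ as }t\to0^+
\quad\Longleftrightarrow\quad
M(x)=O(x^{-\alpha})\ \text{ as }x\to0^+.
\end{equation}
The point of (ii) is that the constants are absolute. We have not tried to optimize them.

For semigroups in $\C_+$ with Denjoy--Wolff point $\infty$, it was proved in \cite[Theorem 1.2]{CGR} that $\Delta(t)\to0$ if and only if $M$ is finite, and that then $\Delta(t)=O(\sqrt t)$. In this setting we have:

\begin{theorem}\label{thm:half}
Let $\{\Phi_t\}$ be the continuous semigroup generated by a holomorphic function $H:\C_+\to\overline{\C_+}$, $H\not\equiv0$. Suppose that $M(x)<\infty$ for some $x>0$. Then:
\begin{itemize}
\item[(i)] $\displaystyle\lim_{t\to0^+}\frac{\Delta(t)^2}{2t}=\lim_{x\to0^+}xM(x)<\infty$.
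\item[(ii)] $\delta(t)/120\le\Delta(t)\le30\,\delta(t)$ for all $t>0$.
\item[(iii)] If $|H(z)|\le K/\Re z$ in $\C_+$, then $\Delta(t)\le\sqrt{2Kt}$ for all $t>0$. Equality holds for $H(z)=K/z$.
\end{itemize}
\end{theorem}

Hence \eqref{eq:holder} holds in $\C_+$ too. There, the implication from right to left is \cite[Theorem 4.4]{CGR}, and the converse was obtained in that paper for $\alpha=0$ and $\alpha=1$. We can also sharpen \cite[Corollary 1.3]{CGR}, which concerns semigroups whose generators are Dirichlet series (see Section \ref{sec:GH}).

\begin{corollary}\label{cor:GH}
Let $\{\Phi_t\}$ be a continuous semigroup in the Gordon--Hedenmalm class, with generator $H(s)=\sum_{n\ge1}a_nn^{-s}$. Then
$$
\lim_{t\to0^+}\frac{\Delta(t)}{\sqrt t}\le2\sqrt{\frac{\Re a_1}{\log2}},
$$
with equality for $H(s)=(1+2^{-s})/(1-2^{-s})$.
\end{corollary}

It is natural to ask what remains of all this in the Euclidean unit ball $\B^n$ of $\C^n$. It turns out that even Gumenyuk's qualitative theorem is false there.

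\begin{theorem}\label{thm:ball}
For every $n\ge2$ there is a continuous semigroup $\{\Phi_t\}$ in $\B^n$ such that
$$
\sup_{z\in\B^n}\|\Phi_t(z)-z\|=2\qquad\text{for all }t>0.
$$
\end{theorem}

The proofs in \cite{Gum,AJS} rest on the absence of Koebe arcs for univalent functions, and those in \cite{CGR} on harmonic measure and a theorem of Lavrentiev. Our starting point is that the time needed to travel from one point to another depends linearly on $1/p$. The classical extreme point method for functions with positive real part (see \cite{HM}) can then be adapted to reduce Theorem \ref{thm:sharp} to rational generators with at most one pole, which we treat by plane geometry. The upper bounds in Theorems \ref{thm:disc} and \ref{thm:half} come from applying \eqref{eq:sharp} after a M\"obius change of variable.

Section \ref{sec:semigroups} collects what we need about generators, and Section \ref{sec:prelim} deals with generators with one pole. Inequality \eqref{eq:sharp} is proved in Section \ref{sec:sharp}. Section \ref{sec:disc} contains the proof of Theorem \ref{thm:disc} and ends with the example that shows the optimality of \eqref{eq:sharp}. The last three sections treat the half-plane, the Gordon--Hedenmalm class and the ball.

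\section{Continuous semigroups}\label{sec:semigroups}

A family $\{\Phi_t\}_{t\ge0}$ of holomorphic self-maps of a domain $\Omega$ is a \emph{continuous semigroup} if $\Phi_0=\mathrm{id}$, $\Phi_{t+s}=\Phi_t\circ\Phi_s$, and $\Phi_t\to\mathrm{id}$ locally uniformly as $t\to0^+$. For $\Omega=\D$ or $\C_+$, there is a holomorphic function $G$, the \emph{infinitesimal generator}, such that
\begin{equation}\label{eq:ode}
\frac{\partial\Phi_t(z)}{\partial t}=G(\Phi_t(z))=\Phi_t'(z)G(z).
\end{equation}

\begin{theorem}[Berkson--Porta \cite{BP}; see also \cite{book}]\label{thm:BP}
A holomorphic function $G\not\equiv0$ in $\D$ is an infinitesimal generator if and only if it has the form \eqref{eq:BP} with $p$ holomorphic. The point $\tau$ is the Denjoy--Wolff point of the semigroup (its common fixed point, if $\tau\in\D$). The generators of the semigroups in $\C_+$ with Denjoy--Wolff point $\infty$ are the holomorphic functions $H:\C_+\to\overline{\C_+}$, $H\not\equiv0$.
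\end{theorem}

We write $\rho$ for the pseudohyperbolic distance in $\D$ or $\C_+$. In the disc, $\rho(a,\tau)=|\tau-a|/|1-\overline\tau a|$, which we read as $1$ if $|\tau|=1$. By the Schwarz--Pick lemma, a holomorphic function $p$ with $\Re p\ge0$ satisfies
\begin{equation}\label{eq:SP}
|p(z)|\le\frac{1+\rho(z,a)}{1-\rho(z,a)}\,|p(a)|.
\end{equation}

The next lemma is essentially contained in \cite[Section 3]{poles}.

\begin{lemma}\label{lem:mass}
Let $G$ be given by \eqref{eq:BP}. Then $\kappa$ attains its maximum on $\partial\D$, and $xM(x)\to\max\kappa$ as $x\to0^+$. Moreover, $\angle\lim_{z\to1}(1-z)G(z)=-\kappa(1)$.
\end{lemma}

\begin{proof}
By the Herglotz formula, $p(z)=i\beta+\int_{\partial\D}\frac{\eta+z}{\eta-z}\,d\mu(\eta)$ with $\beta\in\R$ and $\mu$ a finite positive measure. Dominated convergence gives
$$
\angle\lim_{z\to\sigma}(1-\overline\sigma z)p(z)=2\mu(\{\sigma\}).
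$$
So $\kappa(\sigma)=2|\sigma-\tau|^2\mu(\{\sigma\})$, the maximum is attained, and the last assertion holds. Approaching the circle radially, we get $\liminf_{x\to0^+} xM(x)\ge\max\kappa$. On the other hand, let $z_n\to\sigma\in\partial\D$ in any manner. The functions $\eta\mapsto(1-|z_n|)|\eta+z_n|/|\eta-z_n|$ are bounded by $2$ and tend to $0$ for $\eta\ne\sigma$. Hence $\limsup(1-|z_n|)|G(z_n)|\le\kappa(\sigma)$, and compactness finishes the proof.
\end{proof}

We shall also use
$$
\Delta^*(t):=\sup_{0\le s\le t}\Delta(s).
$$
The semigroup law gives $\Delta^*(nt)\le n\Delta^*(t)$ for every positive integer $n$. The following lower bound is a version of the usual proof that a norm-continuous semigroup of operators has a bounded generator.

\begin{lemma}\label{lem:lower}
Let $\Omega$ be $\D$ or $\C_+$. If $\Delta^*(t)\le x/2$, then $tM(x)\le2\Delta(t)$.
\end{lemma}

\begin{proof}
Let $\operatorname{dist}(a,\partial\Omega)\ge x$. Cauchy's estimate gives $|\Phi_s'(a)-1|\le1/2$ for $s\le t$. By \eqref{eq:ode},
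\[
|\Phi_t(a)-a|=|G(a)|\,\Big|\int_0^t\Phi_s'(a)\,ds\Big|\ge\frac t2\,|G(a)|.\qedhere
\]
\end{proof}

\section{Preliminaries}\label{sec:prelim}

In this section we prove \eqref{eq:sharp} when $p$ has the form
\begin{equation}\label{eq:onepole}
p(z)=\gamma\,\frac{\sigma+z}{\sigma-z}+i\beta,\qquad \gamma\ge0,\quad\beta\in\R,\quad|\sigma|=1.
\end{equation}
After a rotation and a linear change of time, we may assume that $\sigma=1$ and $|p(0)|^2=\gamma^2+\beta^2=1$. We keep this normalization in the whole section. Then $(1-z)p(z)=p(0)+\overline{p(0)}z$, so that
\begin{equation}\label{eq:residue}
|(1-z)p(z)|\le2,\qquad |(1-z)G(z)|\le2(1+|\tau|)^2,\qquad z\in\D.
\end{equation}
As we shall see, \eqref{eq:residue} controls the displacement from $z$ to $w$ when the triangle with vertices $z,1,w$ is not obtuse at $1$. The next lemma covers the obtuse case.

\begin{lemma}\label{lem:obtuse}
If $z,w\in\D$ and $\Re\big[(1-z)\overline{(1-w)}\big]<0$, then
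$$
\Re\big[\overline{(w-z)}\,G(w)\big]\le2(1+|\tau|)^2.
$$
\end{lemma}

\begin{proof}
Step I: \emph{Geometry}. The hypothesis implies that $w$ is not real. By symmetry with respect to the real axis, we may assume that $\Im w>0$. Let $\omega\in\partial\D$ be the other endpoint of the chord from $1$ through $w$, and write $w=re^{i\vartheta}$. Then $0<\vartheta<\arg\omega<\pi$. The chord from $1$ to $-\omega$ is perpendicular to the previous one. Therefore $z$ lies in the convex hull of the arc
$$
\{e^{-i\theta}:\ 0\le\theta\le\pi-\arg\omega\}.
$$
The expression to be estimated is a real affine function of $z$, so we may assume that $z=e^{-i\theta}$ belongs to this arc.

Put $d=|z-w|$ and $\ell=\min\{1,d\}$. We have $d^2=1+r^2-2r\cos(\theta+\vartheta)$ and $0\le\theta+\vartheta\le\pi$. Hence $d$ is largest when $z=-\omega$; that is, $d\le|\omega+w|$. Define
$$
I=\overline{(w-z)}\,p(w),\qquad J=-\Re(wI),\qquad Y=(1-r^2)|I|.
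$$
By the intersecting chords theorem, $1-r^2=|1-w||\omega-w|$. Thus \eqref{eq:residue} gives
\begin{equation}\label{eq:Y}
Y\le2|\omega-w|\,d\le2\min\{2d,|\omega^2-w^2|\}\le4\ell.
\end{equation}

\noindent Step II: \emph{Estimate of $J$}. Write $\overline{(z-w)}\,w=N_1+iN_2$ and $\frac{1+w}{1-w}=U+iV$, with real $N_1,N_2,U,V$. Then
$$
N_1=\frac{1-r^2-d^2}2\le\frac{(1-r^2)(1-\ell^2)}2,\qquad N_2=r\sin(\theta+\vartheta)\in[0,\ell],
$$
while $0<U\le\frac{1+r}{1-r}$ and $V>0$. It follows that
$$
J=\gamma(N_1U-N_2V)-\beta N_2\le2\gamma(1-\ell^2)+|\beta|\ell\le\sqrt{4(1-\ell^2)^2+\ell^2}\le2-\frac{\ell^2}2.
$$
The last inequality holds because the difference of the squares is $5\ell^2-\frac{15}4\ell^4\ge0$. Combining this with \eqref{eq:Y}, we obtain $J\le2$ and $Y^2\le16\ell^2\le64-32J$. Consequently,
\begin{equation}\label{eq:JY}
\sqrt{4J^2+Y^2}\le8-2J.
\end{equation}

\noindent Step III: \emph{Conclusion}. Since $(\tau-w)(1-\overline\tau w)=\tau+\overline\tau w^2-(1+|\tau|^2)w$,
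$$
\Re\big[\overline{(w-z)}\,G(w)\big]=(1+|\tau|^2)J+\Re\big[\overline\tau\,(\overline I+w^2I)\big].
$$
Moreover, $|\overline I+w^2I|^2=(1+r^4)|I|^2+2\Re(w^2I^2)=4J^2+Y^2$. By \eqref{eq:JY},
\begin{align*}
\Re\big[\overline{(w-z)}\,G(w)\big]&\le(1+|\tau|^2)J+|\tau|(8-2J)\\
&=(1-|\tau|)^2J+8|\tau|\le2(1+|\tau|)^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:onepole}
Inequality \eqref{eq:sharp} holds whenever $p$ has the form \eqref{eq:onepole}.
\end{lemma}

\begin{proof}
Put $A=4(1+|\tau|)^2$ and $w_s=\Phi_s(z)$. Let $u$ be the largest number in $[0,t]$ such that $\Re\big[(1-z)\overline{(1-w_u)}\big]\ge0$. For this value, $|w_u-z|\le|(1-z)+(1-w_u)|$. Hence, by \eqref{eq:residue},
$$
|w_u-z|^2\le\big|(1-w_u)^2-(1-z)^2\big|\le\int_0^u2|(1-w_s)G(w_s)|\,ds\le Au.
$$
For $u<s\le t$, Lemma \ref{lem:obtuse} gives
$$
\frac d{ds}|w_s-z|^2=2\Re\big[\overline{(w_s-z)}\,G(w_s)\big]\le A.
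$$
Therefore $|w_t-z|^2\le At$.
\end{proof}

\section{Continuous semigroups in the unit disc: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We begin by lifting the semigroup to the half-plane, as is done for elliptic semigroups in \cite[Section 6]{CGR}. Define a holomorphic map $\Pi$ from $\C_+$ onto $\D\setminus\{\tau\}$ by
$$
\Pi(s)=\frac{\tau-e^{-(1-|\tau|^2)s}}{1-\overline\tau e^{-(1-|\tau|^2)s}}\quad\text{if }|\tau|<1,
\qquad
\Pi(s)=\tau\,\frac{2s-1}{2s+1}\quad\text{if }|\tau|=1.
$$
In both cases $\Pi'=(\tau-\Pi)(1-\overline\tau\Pi)$. Notice that $\Pi$ does not depend on $p$.

\begin{lemma}\label{lem:lift}
Suppose that $\Re p>0$ in $\D$, and let $\{\Psi_t\}$ be the semigroup in $\C_+$ generated by $p\circ\Pi$. Then $\Phi_t\circ\Pi=\Pi\circ\Psi_t$. Moreover, for $s_0,s_1\in\C_+$ and $t\ge0$,
$$
s_1=\Psi_t(s_0)\quad\Longleftrightarrow\quad\int_{s_0}^{s_1}\frac{ds}{p(\Pi(s))}=t.
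$$
\end{lemma}

\begin{proof}
The curves $t\mapsto\Phi_t(\Pi(s))$ and $t\mapsto\Pi(\Psi_t(s))$ solve the same initial value problem, so they coincide. Let $h$ be a primitive of $1/(p\circ\Pi)$ in $\C_+$. Then $h(\Psi_t(s))=h(s)+t$. Since $\Re h'>0$ in a convex domain, $h$ is injective (the Noshiro--Warschawski theorem), and the equivalence follows.
\end{proof}

\begin{proof}[Proof of inequality \eqref{eq:sharp}]
If $\Re p$ vanishes somewhere, then $p$ is an imaginary constant and Lemma \ref{lem:onepole} applies. So assume that $\Re p>0$. We may also assume that $t>0$ and $z\ne\tau$. Put $w=\Phi_t(z)$, choose $s_0$ with $\Pi(s_0)=z$, and set
$$
s_1=\Psi_t(s_0),\qquad L=s_1-s_0.
$$
Then $\Pi(s_1)=w$ and $\Re L=\int_0^t\Re p(\Phi_u(z))\,du>0$.

We apply the Herglotz formula to $1/p$:
$$
\frac1p=ic+\int_{\partial\D}k_\eta\,d\nu(\eta),\qquad k_\eta(\zeta)=\frac{\eta+\zeta}{\eta-\zeta},
$$
where $c\in\R$ and $\nu$ is a finite positive measure. For $\eta\in\partial\D$ define
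$$
I_\eta=\int_{s_0}^{s_1}k_\eta(\Pi(s))\,ds,\qquad c_\eta=-\frac{\Im I_\eta}{\Re L},\qquad t_\eta=I_\eta+ic_\eta L.
$$
These are continuous functions of $\eta$, and $t_\eta$ is real. The quotient $t_\eta/L$ is the mean value of $k_\eta\circ\Pi+ic_\eta$ on the segment $[s_0,s_1]$, so it has positive real part. As $\Re(1/L)>0$, we deduce that $t_\eta>0$.

By Lemma \ref{lem:lift}, $t=icL+\int I_\eta\,d\nu(\eta)$. Taking imaginary parts gives $c=\int c_\eta\,d\nu(\eta)$. Therefore
\begin{equation}\label{eq:mix}
t=\int_{\partial\D}t_\eta\,d\nu(\eta),\qquad\frac1{p(0)}=\int_{\partial\D}(1+ic_\eta)\,d\nu(\eta).
\end{equation}

The function $p_\eta=1/(k_\eta+ic_\eta)$ maps $\D$ conformally onto $\C_+$, so it has the form \eqref{eq:onepole}. By construction, $\int_{s_0}^{s_1}ds/p_\eta(\Pi(s))=t_\eta$. By Lemma \ref{lem:lift} again, the semigroup generated by $(\tau-\zeta)(1-\overline\tau\zeta)p_\eta(\zeta)$ takes $z$ to $w$ in time $t_\eta$. Since $p_\eta(0)=1/(1+ic_\eta)$, Lemma \ref{lem:onepole} yields
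$$
|1+ic_\eta|\,|w-z|^2\le4(1+|\tau|)^2t_\eta,\qquad\eta\in\partial\D.
$$
Integrating with respect to $\nu$ and using \eqref{eq:mix}, we conclude that
\[
\frac{|w-z|^2}{|p(0)|}\le4(1+|\tau|)^2t.\qedhere
\]
\end{proof}

The optimality of the constant is shown in Example \ref{ex:optimal}. The origin can be replaced by any other base point, and this turns \eqref{eq:sharp} into a local estimate.

\begin{corollary}\label{cor:local}
Let $w=\Phi_t(z)$.
\begin{itemize}
\item[a)] If $\{\Phi_t\}$ is a semigroup in $\D$, $a\in\D\setminus\{\tau\}$ and $\rho=\rho(a,\tau)$, then
\begin{equation}\label{eq:localdisc}
|w-z|^2\le4t\,|G(a)|\,\frac{(1+\rho)^2}\rho\,\frac{|1-\overline az|^2|1-\overline aw|^2}{(1-|a|^2)^3}.
\end{equation}
\item[b)] If $\{\Phi_t\}$ is generated by $H:\C_+\to\overline{\C_+}$ and $a\in\C_+$, then
\begin{equation}\label{eq:localhalf}
|w-z|^2\le2t\,|H(a)|\,\frac{|z+\overline a|^2|w+\overline a|^2}{(\Re a)^3}.
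\end{equation}
\end{itemize}
\end{corollary}

\begin{proof}
We apply \eqref{eq:sharp} to the semigroup $T\circ\Phi_t\circ T^{-1}$, whose Berkson--Porta data we call $\widetilde\tau$ and $\widetilde p$. In case a), take $T(\zeta)=(\zeta-a)/(1-\overline a\zeta)$. Then
$$
|\widetilde\tau|=\rho,\qquad|\widetilde\tau\,\widetilde p(0)|=\frac{|G(a)|}{1-|a|^2},\qquad|T(w)-T(z)|=\frac{(1-|a|^2)|w-z|}{|1-\overline az||1-\overline aw|}.
$$
In case b), take $T(\zeta)=(\zeta-a)/(\zeta+\overline a)$. Then
\[
\widetilde\tau=1,\qquad|\widetilde p(0)|=\frac{|H(a)|}{2\Re a},\qquad|T(w)-T(z)|=\frac{2(\Re a)|w-z|}{|z+\overline a||w+\overline a|}.\qedhere
\]
\end{proof}

\section{The rate of each semigroup: proof of Theorem \ref{thm:disc}}\label{sec:disc}

\begin{proof}[Proof of Theorem \ref{thm:disc} (i)]
By Lemma \ref{lem:mass}, $K:=\max\kappa=\lim_{x\to0^+}xM(x)$. By \eqref{eq:sharp}, $\Delta^*(t)\le C\sqrt t$ for some constant $C$. In what follows, the error terms refer to $t\to0^+$ and are uniform in $z$.

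Put $w=\Phi_t(z)$. If $1-|z|\ge t^{1/3}$ and $t$ is small, the orbit of $z$ stays at distance at least $t^{1/3}/2$ from $\partial\D$ up to time $t$. Hence
$$
|w-z|\le tM(t^{1/3}/2)=O(t^{2/3})=o(\sqrt t).
$$
If $1-|z|<t^{1/3}$, take $x=t^{1/4}$ and $a=(1-x)z/|z|$. Then $|1-\overline az|$ and $|1-\overline aw|$ are both $x(1+o(1))$. Also, $1-|a|^2=2x(1+o(1))$ and $\rho(a,\tau)=1+o(1)$. So \eqref{eq:localdisc} gives
$$
|w-z|^2\le2t\,xM(x)(1+o(1)).
$$
This proves that $\limsup_{t\to0^+}\Delta(t)^2/(2t)\le K$.

For the opposite inequality, we may assume that $K>0$ and, after a rotation, that $K=\kappa(1)$. Fix $0<\varepsilon<K$. By Lemma \ref{lem:mass}, there is $0<r<1$ such that $|(1-\zeta)G(\zeta)+K|\le\varepsilon$ in the sector
$$
S=\{\zeta:\ 0<|1-\zeta|<r,\ |\arg(1-\zeta)|<\pi/4\}.
$$
Suppose that $C\sqrt t<r/2$ and $0<x<r/2$, and put $\xi(s)=1-\Phi_s(1-x)$. Then $|\xi(s)|<r$ for $s\le t$. As long as the orbit remains in $S$, we have $|(\xi^2)'-2K|\le2\varepsilon$, and therefore
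$$
\Re\big(\xi(s)^2\big)\ge x^2+2(K-\varepsilon)s>0.
$$
So the orbit cannot reach the sides of $S$, and this inequality holds up to $s=t$. It follows that $\Delta(t)\ge|\xi(t)|-x\ge\sqrt{2(K-\varepsilon)t}-x$. Letting $x\to0$, we get $\Delta(t)^2/(2t)\ge K-\varepsilon$ for all small $t$.
\end{proof}

To obtain absolute constants from \eqref{eq:localdisc}, we must keep $a$ away from $\tau$. This is the purpose of the next lemma.

\begin{lemma}\label{lem:doubling}
Let $0<y\le1/3$.
\begin{itemize}
\item[a)] For every $\sigma\in\partial\D$ there is $v\in\{y,3y\}$ such that $\rho((1-v)\sigma,\tau)\ge1/5$.
\item[b)] If $0<x\le y$, then $xM(x)\le120\,yM(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The two points in a) are at distance $y/2+3y/2$ from each other. So one of them, $a=(1-v)\sigma$, satisfies $|a-\tau|\ge v/2$. Then
$$
|1-\overline\tau a|\le1-|a|^2+|a-\tau|\le2v+|a-\tau|\le5|a-\tau|,
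$$
which proves a). For b), let $z=(1-x)\sigma$ and take $a$ as above. By \eqref{eq:SP},
$$
|p(z)|\le\frac{(2-x)v}{x(2-v)}\,|p(a)|\le\frac{6y}x\,|p(a)|.
$$
Moreover, $|\tau-z|\le|1-\overline\tau z|\le|1-\overline\tau a|+v\le2|1-\overline\tau a|$. Hence
\[
|G(z)|\le\frac{24y}x\,|1-\overline\tau a|^2|p(a)|=\frac{24y}x\,\frac{|G(a)|}{\rho(a,\tau)}\le\frac{120y}x\,M(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc} (ii)]
Write $\delta=\delta(t)$, so that $M(\delta)=\delta/t$. Suppose that the orbit of $z$ first reaches distance $\delta$ from $z$ at time $s$, and put $w=\Phi_s(z)$. We claim that $s\ge t/200$.

If $1-|z|\ge2\delta$, the orbit lies in $\{|\zeta|\le1-\delta\}$ up to time $s$. Then $\delta\le sM(\delta)$, and so $s\ge t$. If $1-|z|<2\delta$, Lemma \ref{lem:doubling} a) provides $\lambda\in\{3,9\}$ such that $a=(1-\lambda\delta)z/|z|$ satisfies $\rho=\rho(a,\tau)\ge1/5$. We have
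$$
|G(a)|\le\frac\delta t,\qquad\frac{(1+\rho)^2}\rho<8,\qquad(1-|a|^2)^3>6\lambda^3\delta^3,
$$
as well as $|1-\overline az|\le(\lambda+2)\delta$ and $|1-\overline aw|\le(\lambda+3)\delta$. For both values of $\lambda$, $(\lambda+2)^2(\lambda+3)^2/\lambda^3<34$. Thus \eqref{eq:localdisc} gives
$$
\delta^2\le\frac{4\cdot8\cdot34}6\,\frac st\,\delta^2\le200\,\frac st\,\delta^2,
$$
and the claim is proved.

The claim shows that $\Delta^*(t/200)\le\delta$. Hence $\Delta^*(t)\le200\delta$, which gives the upper bound. Since $400\delta\le1/3$, Lemmas \ref{lem:doubling} b) and \ref{lem:lower} now yield
\[
\delta=tM(\delta)\le48000\,tM(400\delta)\le96000\,\Delta(t).\qedhere
\]
\end{proof}

We can now complete the proof of Theorem \ref{thm:sharp}.

\begin{example}\label{ex:optimal}
Given $\tau\in\overline\D$, choose $\sigma\in\partial\D$ with $\tau=-|\tau|\sigma$, and take $p(z)=(\sigma+z)/(\sigma-z)$. Then $p(0)=1$, and $\sigma$ is the only regular pole of $G$. Its mass is $2(1+|\tau|)^2$. By Theorem \ref{thm:disc} (i),
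$$
\lim_{t\to0^+}\frac{\Delta(t)}{\sqrt t}=2(1+|\tau|).
$$
So the constant in \eqref{eq:sharp} cannot be lowered, even if only small values of $t$ are considered.
\end{example}

\section{Continuous semigroups in the right half-plane and the proof of Theorem \ref{thm:half}}\label{sec:half}

Applying \eqref{eq:SP} to two points on a horizontal line, we see that $x|H(x+iy)|$ is a non-decreasing function of $x>0$; this is also used in the proof of \cite[Theorem 1.2]{CGR}. It follows that $M$ is finite everywhere and that $xM(x)$ is non-decreasing. Since $M$ is non-increasing, it is continuous. Thus $\delta(t)$ is defined for all $t>0$, and $\lim_{x\to0^+}xM(x)$ exists and is finite.

\begin{proof}[Proof of Theorem \ref{thm:half}]
For (iii), let $a\to+\infty$ along the real axis in \eqref{eq:localhalf}. If $H(z)=K/z$, then $\Phi_t(z)=\sqrt{z^2+2Kt}$, and letting $z\to0$ shows that equality holds.

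Next we prove (ii). Write $\delta=\delta(t)$. Let $s\le t$ and $w=\Phi_s(z)$, and suppose that $d:=|w-z|>\delta$. The real part does not decrease along orbits. Hence $\Re z<\delta$, since otherwise $d\le tM(\delta)=\delta$. Take $a=4d+i\Im z$. Then $|H(a)|\le\delta/t$, $|z+\overline a|\le5d$ and $|w+\overline a|\le6d$. By \eqref{eq:localhalf},
$$
d^2\le\frac{2\cdot25\cdot36}{64}\,\delta d\le30\,\delta d.
$$
Therefore $\Delta^*(t)\le30\delta$. Lemma \ref{lem:lower} and the monotonicity of $xM(x)$ then give
$$
\delta=tM(\delta)\le60\,tM(60\delta)\le120\,\Delta(t).
$$

It remains to prove (i). Put $K=\lim_{x\to0^+}xM(x)$. As $\delta(t)^2=t\,\delta(t)M(\delta(t))=O(t)$, we know that $\Delta^*(t)=O(\sqrt t)$. If $\Re z\ge t^{1/3}$, then $|\Phi_t(z)-z|\le tM(t^{1/3})=O(t^{2/3})$. If $\Re z<t^{1/3}$, we use \eqref{eq:localhalf} with $a=t^{1/4}+i\Im z$ and obtain
$$
|\Phi_t(z)-z|^2\le2t\,t^{1/4}M(t^{1/4})(1+o(1))
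$$
uniformly in $z$. Hence $\limsup_{t\to0^+}\Delta(t)^2/(2t)\le K$.

Now assume that $K>0$. Take any sequence $t_n\to0^+$, and set $\lambda_n=\sqrt{t_n}$ and $x_n=\lambda_n/n$. By the Phragm\'en--Lindel\"of principle, $M(x_n)$ is the supremum of $|H|$ on the line $\Re z=x_n$. So there is $y_n\in\R$ with $x_n|H(x_n+iy_n)|\ge K-1/n$. Consider the generators
$$
H_n(\zeta)=\lambda_nH(iy_n+\lambda_n\zeta),\qquad\zeta\in\C_+.
$$
They satisfy $|H_n(\zeta)|\le\lambda_nM(\lambda_n\Re\zeta)$, and this bound tends to $K/\Re\zeta$ locally uniformly. By monotonicity, they also satisfy $x|H_n(x)|\ge K-1/n$ for $x\ge1/n$. Passing to a subsequence, $H_n$ converges locally uniformly to a function $H_\infty$ with $|H_\infty(x)|=K/x$ for all $x>0$. This function is not constant, so it maps $\C_+$ into $\C_+$. By the Schwarz--Pick lemma,
$$
\frac{|H_\infty(x)|}x=\Big|\frac d{dx}|H_\infty(x)|\Big|\le|H_\infty'(x)|\le\frac{\Re H_\infty(x)}x.
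$$
Thus $H_\infty$ is positive on $(0,+\infty)$, and $H_\infty(\zeta)=K/\zeta$.

The time-one map of the flow of $H_n$ is $\zeta\mapsto(\Phi_{t_n}(iy_n+\lambda_n\zeta)-iy_n)/\lambda_n$. By continuous dependence on the vector field, its value at $x>0$ tends to $\sqrt{x^2+2K}$. Therefore, along the subsequence,
$$
\liminf_{n\to\infty}\frac{\Delta(t_n)}{\sqrt{t_n}}\ge\sqrt{x^2+2K}-x\qquad\text{for every }x>0.
$$
Letting $x\to0$ finishes the proof, since $\{t_n\}$ was arbitrary.
\end{proof}

\begin{remark}
If $M\equiv\infty$, Lemma \ref{lem:lower} shows that $\Delta^*(t)=\infty$ for every $t>0$. So the hypothesis on $M$ in Theorem \ref{thm:half} excludes only the semigroups that do not converge uniformly.
\end{remark}

\section{Continuous semigroups in the Gordon--Hedenmalm class}\label{sec:GH}

The Gordon--Hedenmalm class consists of the symbols of the bounded composition operators on the Hardy space of Dirichlet series \cite{GH}. We only need the following fact, taken from \cite[Theorem 5.1]{CGR2}. The generators of the continuous semigroups in this class are exactly the holomorphic functions $H:\C_+\to\overline{\C_+}$ that are given in some half-plane by a convergent Dirichlet series $\sum_{n\ge1}a_nn^{-s}$.

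\begin{proof}[Proof of Corollary \ref{cor:GH}]
We claim that
\begin{equation}\label{eq:dirichlet}
M(x)\le|a_1|+\frac{2\Re a_1}{2^x-1},\qquad x>0.
\end{equation}
To prove it we may assume that $\Re a_1>0$, by considering $H+\varepsilon$ and letting $\varepsilon\to0^+$. The function $g=(H-a_1)/(H+\overline{a_1})$ satisfies $|g|\le1$ in $\C_+$. Absolute convergence of the series for large $\Re s$ shows that $2^sg(s)$ is bounded in $\C_+$. By the Phragm\'en--Lindel\"of principle, $|g(s)|\le2^{-\Re s}$. Since $H=a_1+2(\Re a_1)g/(1-g)$, the claim follows.

By \eqref{eq:dirichlet}, $\lim_{x\to0^+}xM(x)\le2\Re a_1/\log2$. Equality holds for $H(s)=(1+2^{-s})/(1-2^{-s})$, as one sees on the real axis. Now apply Theorem \ref{thm:half} (i).
\end{proof}

\section{Continuous semigroups in the unit ball: proof of Theorem \ref{thm:ball}}\label{sec:ball}

The function $2z_1z_2$ peaks on the complex-tangential circle
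$$
\big\{2^{-1/2}(e^{i\theta},e^{-i\theta},0,\dots,0):\ \theta\in\R\big\}\subset\partial\B^n,
$$
a classical example in the function theory of the ball (see \cite[Chapter 10]{Rudin} for peak sets). We construct a flow that turns arbitrarily fast near this circle but moves away from it slowly.

\begin{lemma}\label{lem:PQ}
There are holomorphic functions $P,Q$ in $\C_+$, positive on $(0,+\infty)$, such that:
\begin{itemize}
\item[a)] $\Re P(u)\ge2\sqrt{\Re u}\,|\Im Q(u)|$ for all $u\in\C_+$;
\item[b)] $Q$ is decreasing on $(0,+\infty)$ and $Q(u)\to+\infty$ as $u\to0^+$;
\item[c)] $\int_0^1du/P(u)=+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varepsilon_1=1$ and $\varepsilon_{k+1}=\varepsilon_ke^{-1/\varepsilon_k}$, so that $\varepsilon_{k+1}\le\varepsilon_k/2$. Define
$$
P(u)=\sum_{k=1}^\infty\frac{\varepsilon_ku}{u+\varepsilon_k^2},\qquad Q(u)=\sum_{k=1}^\infty\frac{\varepsilon_k^2}{u+\varepsilon_k^2}.
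$$
Both series converge locally uniformly in $\C_+$, and b) is clear. Property a) holds term by term, because
$$
\Re\frac{\varepsilon u}{u+\varepsilon^2}=\varepsilon\,\frac{|u|^2+\varepsilon^2\Re u}{|u+\varepsilon^2|^2}\ge\frac{2\varepsilon^2|u|\sqrt{\Re u}}{|u+\varepsilon^2|^2}\ge2\sqrt{\Re u}\,\Big|\Im\frac{\varepsilon^2}{u+\varepsilon^2}\Big|.
$$
For $u$ in the interval $E_k=[\varepsilon_k\varepsilon_{k+1},\varepsilon_k^2]$,
$$
P(u)\le\sum_{j\le k}\frac u{\varepsilon_j}+\sum_{j>k}\varepsilon_j\le\frac{2u}{\varepsilon_k}+2\varepsilon_{k+1}\le\frac{4u}{\varepsilon_k}.
$$
Hence $\int_{E_k}du/P(u)\ge\frac{\varepsilon_k}4\log(\varepsilon_k/\varepsilon_{k+1})=\frac14$. The intervals $E_k$ are disjoint, so c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
For $z\in\B^n$ put $q=2z_1z_2\in\D$ and $u=(1-q)/(1+q)\in\C_+$. Consider the holomorphic vector field
$$
G(z)=\big(-(P(u)-iQ(u))z_1,\ -(P(u)+iQ(u))z_2,\ 0,\dots,0\big).
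$$
Let $N=|z_1|^2+|z_2|^2<1$. Since $1-|q|^2=4\Re u/|1+u|^2\le4\Re u$, we have
$$
\big||z_1|^2-|z_2|^2\big|=\sqrt{N^2-|q|^2}\le N\sqrt{1-|q|^2}\le2N\sqrt{\Re u}.
$$
By Lemma \ref{lem:PQ} a),
$$
\Re\langle G(z),z\rangle=-N\Re P(u)-(|z_1|^2-|z_2|^2)\Im Q(u)\le0.
$$
So the norm does not increase along the trajectories of $G$. They therefore exist for all positive times and define a continuous semigroup $\{\Phi_t\}$ in $\B^n$.

Given $u_0\in(0,1)$, let $u(s)$ be the solution of $u'=(1-u^2)P(u)$ with $u(0)=u_0$. It is increasing and stays in $(0,1)$. Put
$$
q(s)=\frac{1-u(s)}{1+u(s)},\qquad\theta(s)=\int_0^sQ(u(v))\,dv.
$$
Then $q'=-2P(u)q$, and consequently
$$
z(s)=\sqrt{q(s)/2}\,\big(e^{i\theta(s)},e^{-i\theta(s)},0,\dots,0\big)
$$
is a trajectory of $G$.

Fix $t>0$. We have $\int_{u_0}^{u(t)}dx/P(x)\le t$, so Lemma \ref{lem:PQ} c) forces $u(t)\to0$ as $u_0\to0$. By Lemma \ref{lem:PQ} b), $\theta(t)\ge tQ(u(t))\to+\infty$. As $\theta(t)$ depends continuously on $u_0$, there is a sequence of values $u_0\to0$ for which $\theta(t)$ is an odd multiple of $\pi$. Along this sequence,
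$$
\|\Phi_t(z(0))-z(0)\|=\sqrt{q(t)}+\sqrt{q(0)}\longrightarrow2.
$$
Since the diameter of $\B^n$ is $2$, the proof is complete.
\end{proof}

\end{document}
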